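\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Monotonicity Characterizes the Nash-optimal Rule in Cake-cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segal-Halevi and Sziklai showed that the Nash-optimal cake-cutting rule is Pareto-optimal, envy-free, resource-monotonic and population-monotonic, and characterized it within two families of additive welfare maximizers. We characterize it without restricting the form of the rule. Every essentially single-valued rule that is Pareto-optimal, proportional, resource-monotonic and population-monotonic selects only Nash-optimal divisions. No anonymity, continuity, scale-invariance or consistency is assumed, and none of the four axioms can be dropped. If proportionality is strengthened to envy-freeness, the same conclusion holds for set-valued rules under one-directional versions of the two monotonicity axioms.
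\end{abstract}

\section{Introduction}
An estate may turn out to contain another plot of land, or to have another heir. Two solidarity axioms say how a division rule should respond. \emph{Resource-monotonicity} (RM) requires that nobody loses when there is more to divide. \emph{Population-monotonicity} (PM) requires that nobody gains when there are more claimants.

In the cake-cutting problem \citep{Steinhaus}, it is not obvious that these axioms can be combined with efficiency and fairness. \citet{BTD} asked whether there are monotonic selections from the envy-free divisions. \citet{SS} proved that the \emph{Nash-optimal rule}, which maximizes the product of the utilities, is one. They also proved a uniqueness theorem. Among the rules that maximize $\sum_i w(u_i)$, where $w$ is increasing and twice continuously differentiable and $u_i$ is the absolute or the relative utility of agent $i$, no other essentially single-valued rule is proportional and RM. This leaves open whether other rules, for instance non-separable, asymmetric or procedural ones, have the same properties as the Nash-optimal rule. We show that none does.

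Our main result (\textbf{Section \ref{sec:prop}}) is that Pareto-optimality, proportionality, RM and PM characterize the Nash-optimal rule among \emph{all} essentially single-valued rules. The rule may depend on the names of the agents, on the scale of their utilities and on the location of the pieces. The earlier uniqueness theorem follows from this characterization and the concavity results of \citet{SS}.

Next (\textbf{Section \ref{sec:ef}}) we consider envy-free rules, for which much less monotonicity suffices. The rule may be set-valued, only the upwards halves of RM and PM are needed, and the cake need only grow at its right end. Hence the solution that \citet{SS} gave to the question of \citet{BTD} is the only Pareto-optimal one.

Finally (\textbf{Section \ref{sec:indep}}) we show that the four axioms of the main theorem are independent.

\section{Related Work}
Resource-monotonicity in fair division was studied by \citet{MT}. The equivalence between Nash-optimality and competitive equilibrium from equal incomes is due to \citet{EG} for finitely many goods. \citet{Weller} introduced competitive equilibrium to cake-cutting, and \citet{SS} proved the equivalence in that setting.

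The closest characterization that does not presuppose welfare maximization is by \citet{BMSY}. For finitely many divisible goods, they characterize the competitive rule by efficiency, single-valuedness, a fair-share guarantee and \emph{independence of lost bids}. The last axiom is a form of Maskin monotonicity, and it compares problems with different valuations. For classical economies, \citet{Thomson} and \citet{TZ} derive equal-income Walrasian allocations from \emph{consistency}, in which departing agents take their shares with them. We assume neither axiom. We do borrow two devices from this literature: large groups of identical agents, and agents whose valuation is the price vector. Testing Pareto-optimality by cyclic trades is also standard; see \citet{Barbanel}.

For indivisible goods, \citet{Suk} and \citet{YS} characterize maximum Nash welfare among welfarist rules by envy-freeness up to one good. \citet{CST} weaken this requirement to proportionality up to $k$ goods. \citet{BST} give characterizations among all rules, for binary valuations and with strategyproofness as an axiom. We know of no earlier characterization of the Nash-optimal rule by efficiency, fairness, RM and PM alone.

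\section{Model}
\subsection{Cake-cutting}
There are infinitely many potential agents. A \emph{cake} is a finite union of bounded intervals in $[0,\infty)$, and a \emph{slice} is a Borel subset of it. The length of a slice $Z$ is $|Z|$. A \emph{problem} consists of a finite set $N$ of agents, a cake $C$, and for each $i\in N$ a finite nonatomic measure $v_i$ on $C$ with $v_i(C)>0$. We write it as $(N,C)$ and put $n=|N|$. For $S\subseteq N$ and a cake $D\subseteq C$, the problem $(S,D)$ has the restricted valuations.

A \emph{division} is a partition $X=(X_i)_{i\in N}$ of $C$ into slices. It is
\begin{itemize}
\item \emph{Pareto-optimal} (PO) if no division gives every agent at least as much utility and some agent more;
\item \emph{proportional} (PROP) if $v_i(X_i)\ge v_i(C)/n$ for all $i$;
\item \emph{envy-free} (EF) if $v_i(X_i)\ge v_i(X_j)$ for all $i,j$.
\end{itemize}
A \emph{rule} $R$ selects a nonempty set of divisions for every problem. It has one of these properties if all its selections do. It is \emph{essentially single-valued} (ESV) if all divisions selected for a problem give the same utilities, which we then denote by $R_i(N,C)$.

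The set of feasible utility vectors of a problem is compact \citep{DS}. We use without comment that in a PO division, up to slices that are worthless to everyone, agents hold only slices that they value.

\subsection{Monotonicity}
\begin{definition}\label{def:mono}
An ESV rule $R$ is

(a) \emph{RM} if $R_i(N,D)\le R_i(N,C)$ whenever $D\subseteq C$, both are problems, and $i\in N$;

(b) \emph{PM} if $R_i(N,C)\le R_i(S,C)$ whenever $i\in S\subseteq N$.
\end{definition}

\begin{remark}\label{rem:right}
In part (a) the new cake may be added anywhere. The formal definition of \citet{SS} adds it at the right end of an interval; they note that the position plays no role in their results. The two definitions agree for every rule whose utilities are unaffected by moving intervals together with their valuations, and in particular for all welfare maximizers. Section \ref{sec:prop} uses Definition \ref{def:mono}. Section \ref{sec:ef} needs only enlargements on the right.
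\end{remark}

\subsection{The Nash-optimal rule}
A division is \emph{Nash-optimal} if it maximizes $\prod_i v_i(X_i)$. We use the following result.

\begin{theorem}[{\citealp[Sections 4 and 5]{SS}}]\label{thm:known}
(a) Nash-optimal divisions exist, and the rule that selects them is ESV, PO, EF, PROP, RM and PM.

(b) A division $X^*$ is Nash-optimal if and only if there is a nonatomic \emph{price measure} $P$ on $C$ such that, for all $i$, we have $P(X_i^*)=1$ and $v_i(Z)\le v_i(X_i^*)P(Z)$ for every slice $Z$, with equality when $Z\subseteq X_i^*$.
\end{theorem}

Our proofs start from a problem $(N,C)$, fix $X^*$ and $P$ for it, and then add agents and cake. We state all values of an original agent $i\in N$ in \emph{Nash units}, that is, divided by $v_i(X_i^*)$. This is only notation, and assumes no invariance of the rule. Thus every $i\in N$ has Nash utility $1$ in $(N,C)$, and
\begin{equation}\label{eq:price}
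v_i(Z)\le P(Z)\quad (Z\subseteq C),\qquad v_i(Z)=P(Z)\quad (Z\subseteq X_i^*),\qquad P(C)=n.
\end{equation}
A division of $(N,C)$ that is not Nash-optimal gives some agent less than $1$.

\begin{lemma}\label{lem:absorb}
Extend $(N,C)$ by cake that is worthless to $N$, and by a nonempty set of agents who all value $C$ by the measure $\beta P$, where $\beta>0$. Let $X$ be a PO division with $v_i(X_i)\le1$ for all $i\in N$. Then the new agents hold a part of $C$ of price at least $\sum_{i\in N}(1-v_i(X_i))$.
\end{lemma}
\begin{proof}
Re-divide $C$ by giving each $i\in N$ a part of $X_i^*$ of price $v_i(X_i)$. By \eqref{eq:price}, her utility is unchanged. The rest of $C$ has price $\sum_{i\in N}(1-v_i(X_i))$. If this exceeded the price of what the new agents held in $C$, all of them could be made better off.
\end{proof}

\section{Proportional Rules}\label{sec:prop}
\begin{theorem}\label{thm:main}
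An ESV rule is PO, PROP, RM and PM if and only if it selects only Nash-optimal divisions.
\end{theorem}

The ``if'' part is Theorem \ref{thm:known}(a). For the rest of this section, $R$ is an ESV rule with the four properties.

\subsection{Upper and lower bounds from subproblems}
Sub-populations bound utilities from above, and sub-cakes bound them from below.

\begin{lemma}\label{lem:local}
Let $(N,C)$ be any problem and $D\subseteq C$ a cake.

(a) If $C\setminus D$ is worthless to all agents in $S\subseteq N$, then $R_i(N,C)\le R_i(S,D)$ for $i\in S$.

(b) If $S=\{i\in N: v_i(D)>0\}$, then $R_i(N,C)\ge R_i(S,D)\ge v_i(D)/|S|$ for $i\in S$.
\end{lemma}
\begin{proof}
Adding cake that is worthless to everyone changes no utility: none falls by RM, so none rises by PO. Together with PM, this gives (a).

The second inequality in (b) is PROP. For the first, let $I_1\supset I_2\supset\cdots$ be intervals outside $C$ with $|I_k|=1/k$. Let them be worthless to $S$ and valued by length by $N\setminus S$. By (a), $R_i(N,D\cup I_k)\le R_i(S,D)$ for $i\in S$. Since $D$ is worthless to $N\setminus S$, PO forces equality. So by RM,
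\[
R_i(N,C\cup I_k)\ge R_i(S,D)\qquad(i\in S).
\]
Again by RM, the vectors $R(N,C\cup I_k)$ decrease to a limit that is at least $R(N,C)$. By compactness, this limit is feasible in $(N,C)$. By PO it equals $R(N,C)$.
\end{proof}

\subsection{Safe links and chains}
Proportionality allows a rich agent to take part of the only slice that a poorer agent wants. We show that $R$ cannot do this for all pairs of agents. In this subsection, fix $\eta,\rho\in(0,1)$ and $\delta>0$.

A \emph{unit of size $M$} is a triple $(a,K,W)$. Here $a$ is an agent with a valuation on the cake $K$, of total value $M$, and $W\subseteq K$ is an interval of length $\eta$ that she values by length.

\begin{definition}
Let $(a,K,W)$ and $(a',K',W')$ be units of size $M$ with different agents and disjoint cakes. The \emph{link} from the first to the second is the following problem on $K\cup K'$. Each agent keeps her valuation on her own cake, $a'$ values $W$ at $\rho$ per unit of length, and all other values are zero. The link is \emph{safe} if $R$ gives $a'$ at most $M+\delta$ in this problem.
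\end{definition}

In a safe link, PO gives $K'$ to $a'$, so she holds a length of at most $\delta/\rho$ of $W$. Hence $a$ gets at least $M-\delta/\rho$.

\begin{lemma}\label{lem:ring}
Let $m\ge2$ satisfy $\rho^m\eta\le\delta$. Among any $m+1$ units of the same size, with different agents and disjoint cakes, there is a safe link.
\end{lemma}
\begin{proof}
Denote the units by $(t,K_t,W_t)$, with $t$ taken modulo $m+1$, and their size by $M$. Form a ring: agent $t+1$ values her own cake, values $W_t$ at $\rho$ per unit of length, and values nothing else. In a division selected for this problem, let $\varphi_t$ be the length of $W_t$ held by $t+1$. The utilities are
\[
u_t=M-\varphi_t+\rho\varphi_{t-1}.
\]
If all $\varphi_t$ were positive, lowering them by a common amount would benefit everyone. So one of them is zero, and after a cyclic relabeling $\varphi_{m-1}=0$. A telescoping sum gives
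\[
\sum_{t=1}^{m-1}\rho^{m-t}u_t=M\sum_{t=1}^{m-1}\rho^{m-t}+\rho^m\varphi_0\ge M\sum_{t=1}^{m-1}\rho^{m-t}.
\]
Now remove agent $0$, and let $u'_t$ be the new utilities. By PM, $u'_t\ge u_t$. Give agent $t$ the weight $\rho^{m-t}$. For $1\le t<m$, the weighted value of $W_t$ is the same for $t$ and $t+1$. The weighted value of $W_0$ for agent $1$ is $\rho^m\eta$. Hence
\[
\sum_{t=1}^{m}\rho^{m-t}u'_t\le M\sum_{t=1}^{m}\rho^{m-t}+\rho^m\eta .
\]
It follows that $u'_m\le M+\delta$. Among the agents $1,\dots,m$, only $m-1$ and $m$ value $K_{m-1}\cup K_m$. By Lemma \ref{lem:local}(b), the link from $m-1$ to $m$ is safe.
\end{proof}

We now join safe links. Put $M_0=M_1=1$ and $M_{t+1}=M_t+\rho\eta$ for $t\ge1$.

\begin{definition}\label{def:chain}
A \emph{chain of length $k$} consists of units $(a_t,B_t,W_t)$ of size $M_t$, for $0\le t\le k$, with different agents and disjoint cakes, such that:
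\begin{itemize}
\item $B_0$ is an interval of length $1$, which $a_0$ values by length;
\item outside $B_t$, agent $a_t$ values only $W_{t-1}$ (if $t\ge1$), at $\rho$ per unit of length;
\item for $t<k$, the link from $(a_t,K_t,W_t)$ to $(a_{t+1},B_{t+1},W_{t+1})$ is safe, where $K_0=B_0$ and $K_t=B_t\cup W_{t-1}$ for $t\ge1$.
\end{itemize}
\end{definition}
Note that $K_t$ contains everything that $a_t$ values in the chain, and is worth $M_{t+1}$ to her.

\begin{lemma}\label{lem:chain}
For all $k$ and $L$ there are $L$ chains of length $k$ with pairwise disjoint agents and cakes. They can be chosen to avoid any given finite set of agents and any given cake.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is immediate. Take $L$ groups of $m+1$ chains of length $k$, all disjoint, with $m$ as in Lemma \ref{lem:ring}. In each group, apply that lemma to the units $(a_k,K_k,W_k)$ of its chains. It yields a safe link from the unit of one chain to the unit $(a'_k,K'_k,W'_k)$ of another. Extend the first chain by
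\[
(a_{k+1},B_{k+1},W_{k+1}):=(a'_k,K'_k,W'_k),
\]
and discard all other agents and cake of the group.
\end{proof}

\subsection{Proof of the characterization}
\begin{proof}[Proof sketch]
Suppose some agent gets less than her Nash utility. We add a large group $J$ whose valuation on $C$ is proportional to the prices. This group absorbs her deficit, and by RM it keeps what it absorbed. We then add cake that lifts all original agents almost to their Nash utilities, at the expense of the first agents of some chains. So value flows from these agents through $N$ to $J$, with a small loss.

The chains offer a route to $J$ with a smaller loss. However, removing one agent from each chain blocks this route, and by PM nobody is harmed. So the selected utilities can essentially be achieved without the chains. Using a chain then gives a Pareto improvement.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
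Suppose that in a problem $(N,C)$ some agent $i_0$ gets $1-\varepsilon$ in Nash units, where $\varepsilon>0$. Set
\[
\eta=\frac{\varepsilon}{32n},\qquad \ell=1+4\eta,\qquad \beta=1+5\eta,\qquad \theta=1-6\eta,\qquad \rho=(1-\eta)^{1/3}.
\]
Then $\theta\beta<\rho^3$, $\theta>1/2$ and $\rho>0.9$. Choose an integer $L$, and then an integer $H$, so large that
\begin{equation}\label{eq:LH}
\frac{L}{L+n}\ge1-\eta,\qquad \frac{H\ell}{H+L}\ge1+3\eta,\qquad \frac{H\ell+\beta n}{H+1}\le\beta .
\end{equation}
Put
\[
\tau=\frac{\varepsilon}{4n^2},\qquad f=\min\Big\{\tau,\frac{\varepsilon}{8nL},\frac\eta4\Big\},
\]
and fix $x$ with $\beta f/\rho^3<x<f/\theta$. Last, choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
16L\delta\le\varepsilon,\qquad 6L\delta\le\eta,\qquad 3nL\delta<f/\theta-x,\qquad L\delta<\rho^3x-\beta f .
\end{equation}

By Lemma \ref{lem:chain}, take $L$ disjoint chains of length $3$ that avoid $N$ and $C$. We index them by a superscript $l$, omitted when it is clear. Let $G^l=B_0^l\setminus W_0^l$. Take a set $J$ of $H$ further agents and a further interval $E$ of length $H\ell$. Let $Q$ be the measure that equals $\beta P$ on $C$ and length on $E$.

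The problem $\Gamma$ contains all these agents and cakes. The chain agents keep their chain valuations. In addition, the agents of $N$ value each $G^l$ at $\theta$ per unit of length, and the agents of $J^+:=J\cup\{a_3^1,\dots,a_3^L\}$ value $C\cup E$ by $Q$. In the table, numbers are values per unit of length.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
 & $C$ & $E$ & $G^l$ & $W_0^l$ & $W_1^l$ & $W_2^l$ & valued by this agent only\\ \hline
$i\in N$ & $v_i$ & 0 & $\theta$ & 0 & 0 & 0 & \\ \hline
$a_0^l$ & 0 & 0 & 1 & 1 & 0 & 0 & \\ \hline
$a_1^l$ & 0 & 0 & 0 & $\rho$ & 1 & 0 & $B_1^l\setminus W_1^l$\\ \hline
$a_2^l$ & 0 & 0 & 0 & 0 & $\rho$ & 1 & $B_2^l\setminus W_2^l$\\ \hline
$a_3^l$ & $\beta P$ & 1 & 0 & 0 & 0 & $\rho$ & $B_3^l$\\ \hline
$j\in J$ & $\beta P$ & 1 & 0 & 0 & 0 & 0 & \\ \hline
\end{tabular}
\end{center}
Let $X$ be a division selected for $\Gamma$, and let $u(b)$ be the utility of agent $b$ in $X$. We will construct a Pareto improvement of $X$.

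\medskip\noindent\textbf{Step 1: bounds on the utilities.}
Apply Lemma \ref{lem:local}(b) to $\bigcup_lG^l$, which $n+L$ agents value, and to $E$, which $H+L$ agents value. By \eqref{eq:LH},
\begin{equation}\label{eq:floors}
u(i)\ge\theta(1-\eta)^2\ge1-8\eta\quad(i\in N),\qquad u(a_3^l)\ge1+3\eta .
\end{equation}
Apply Lemma \ref{lem:local}(a) to $\{a_0,a_1\}$ with the cake $K_0\cup B_1$, and to $\{a_1,a_2\}$ with the cake $K_1\cup B_2$. Both subproblems are safe links, so
\begin{equation}\label{eq:caps}
u(a_1)\le M_1+\delta,\qquad u(a_2)\le M_2+\delta .
\end{equation}

Next consider the subproblem $\Gamma'$ with agents $N\cup J^+$ and cake $C\cup E\cup\bigcup_lB_3^l$. By Lemma \ref{lem:local}(a), agent $i_0$ gets at most $1-\varepsilon$ in $\Gamma'$. Moreover, every $i\in N$ gets at most $1$ in $\Gamma'$. Indeed, when only $\{i\}\cup J$ share this cake, proportionality for $J$ leaves $i$ a $Q$-measure of at most $(H\ell+\beta n)/(H+1)\le\beta$. Her utility is then at most $1$ by \eqref{eq:price}, and PM carries this bound over to $\Gamma'$.

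By Lemma \ref{lem:absorb}, in $\Gamma'$ the set $J^+$ holds a part of $C$ of price at least $\varepsilon$. It also holds $E$, and $a_3^l$ holds $B_3^l$. No agent outside $N\cup J^+$ values the cake of $\Gamma'$, so Lemma \ref{lem:local}(b) gives
\begin{equation}\label{eq:total}
\sum_{j\in J^+}u(j)\ge Q(E)+LM_3+\beta\varepsilon .
\end{equation}

\medskip\noindent\textbf{Step 2: cutting the chains.}
Remove all agents $a_1^l$ from $\Gamma$, and let $Y$ be a division selected for the resulting problem. By PM, every remaining agent $b$ gets at least $u(b)$ in $Y$.

The cake $K_2\cup B_3$ is now valued only by $a_2$ and $a_3$, and it forms a safe link. By Lemma \ref{lem:local}(b), agent $a_2$ gets at least $M_3-\delta/\rho$, out of her total value of $M_3$. So the part of $W_2$ that $a_3$ holds in $Y$ is worth at most $\delta$ to $a_3$. Since $M_3\le1+2\eta$, inequalities \eqref{eq:floors} and \eqref{eq:total} imply that in $Y$:
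\begin{itemize}
\item[(i)] every $a_3^l$ holds a part of $C\cup E$ of $Q$-measure at least $\eta-\delta$;
\item[(ii)] the set $J^+$ holds a part of $C$ of price at least $\varepsilon-L\delta$.
\end{itemize}

\medskip\noindent\textbf{Step 3: a division in which the chains are almost idle.}
Fix a chain, and let $\varphi_t$ be the length of $W_t$ held by $a_{t+1}$ in $X$. Then
\[
u(a_0)\le1-\varphi_0,\qquad u(a_t)=M_t+\rho\varphi_{t-1}-\varphi_t\quad(t=1,2).
\]
Writing $z^+=\max\{z,0\}$, define
\[
\psi_1=\frac{(u(a_2)-M_2)^+}{\rho},\qquad \psi_0=\frac{(u(a_1)-M_1+\psi_1)^+}{\rho}.
\]
We have $\psi_1\le\varphi_1$, and therefore $\psi_0\le\varphi_0$. By \eqref{eq:caps}, $\psi_0,\psi_1\le3\delta$.

Define a division $Y'$ of $\Gamma$ as follows. Divide $C$, $E$ and the sets $G^l$ as in $Y$. In each chain, give $W_0$ to $a_0$ and $B_t$ to $a_t$ for $t=1,2,3$. Then move a length $\psi_0$ of $W_0$ to $a_1$, and a length $\psi_1$ of $W_1$ to $a_2$. Finally, if $N$ holds a length $h$ of $G^l$ in $Y$, move a length $\min\{h,\psi_0\}$ of it back to $a_0^l$.

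In $Y'$, the agents $a_1$ and $a_2$ get at least $u(a_1)$ and $u(a_2)$, by the choice of $\psi_0$ and $\psi_1$. Agent $a_0$ gets $1-\max\{h,\psi_0\}$. This is at least $u(a_0)$, because $u(a_0)\le 1-h$ by Step 2 and $u(a_0)\le1-\varphi_0\le1-\psi_0$. The agents of $J$ get what they got in $Y$. So only two kinds of agents may be worse off in $Y'$ than in $X$:
\begin{itemize}
\item the agents of $N$, who returned a total length of at most $3L\delta$ of the sets $G^l$;
\item the agents $a_3^l$, each of whom is short by at most $\delta$.
\end{itemize}
Statements (i) and (ii) still hold in $Y'$.

\medskip\noindent\textbf{Step 4: finding a path.}
Form a directed graph whose vertices are the agents of $N$ and one vertex for the whole set $J^+$. Draw an arrow from $i\in N$ to a vertex if that vertex holds, in $Y'$, a part of $X_i^*$ of price at least $\tau$. Let $T\subseteq N$ be the set of agents from which $J^+$ can be reached.

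No arrow leads from $N\setminus T$ to $T$ or to $J^+$, and there are at most $n^2$ such pairs of vertices. Hence $T$ and $J^+$ together hold a part of $C$ of price at most $|T|+n^2\tau$. By (ii) and \eqref{eq:price}, the total utility that $T$ derives from $C$ is at most $|T|+n^2\tau-\varepsilon+L\delta$. By \eqref{eq:floors} and Step 3, the total utility of $T$ in $Y'$ is at least $|T|(1-8\eta)-3L\delta$. So the utility that $T$ derives from the sets $G^l$ is at least
\[
\varepsilon-n^2\tau-8n\eta-4L\delta\ge\varepsilon/4 .
\]
Therefore some $i_1\in T$ holds a length of at least $\varepsilon/(4nL)\ge f/\theta$ of some $G^l$. Fix this $l$ and a simple path $i_1\to\cdots\to i_k\to J^+$.

\medskip\noindent\textbf{Step 5: the improving trade.}
Starting from $Y'$, make the following transfers.
\begin{enumerate}
\item Each $i_s$ takes from the next vertex of the path a part of $X^*_{i_s}$ of price $f\le\tau$. By \eqref{eq:price}, $i_1$ gains $f$ and no agent of $N$ loses. The members of $J^+$ lose $\beta f$ in total.
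\item Agent $i_1$ gives a length $f/\theta$ of $G^l$ to $a_0^l$. This costs her $f$.
\item Agent $a_0^l$ gives a length $x$ of $W_0^l$ to $a_1^l$, who gives a length $\rho x$ of $W_1^l$ to $a_2^l$, who gives a length $\rho^2x$ of $W_2^l$ to $a_3^l$. This is possible because $x\le\eta/2\le\eta-3\delta$. The utilities of $a_1^l$ and $a_2^l$ do not change, and $a_3^l$ gains $\rho^3x$.
\item From her part of $C\cup E$, agent $a_3^l$ repays the other members of $J^+$ what they lost in transfer 1. She also gives $Q$-measure $\delta$ to each other agent $a_3^{l'}$. This is possible by (i), because $\beta f+L\delta\le\eta$.
\item Agent $a_0^l$ gives each agent of $N$ a length $3L\delta$ of $G^l$. This is possible because she received $f/\theta>3nL\delta$ in transfer 2.
\end{enumerate}
Transfers 4 and 5 cover the shortfalls listed in Step 3 for all agents other than $a_3^l$. Compared with $X$, agent $a_3^l$ gains at least $\rho^3x-\beta f-L\delta$, and agent $a_0^l$ gains at least $f/\theta-x-3nL\delta$. Both amounts are positive by \eqref{eq:delta}, and nobody loses. This contradicts the Pareto-optimality of $X$.
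\end{proof}

\begin{remark}
\citet[Section 4]{SS} show that if a rule in one of their two families is ESV and PROP, then $w$ is strictly concave on the relevant range, and hence the rule is PM. Such a rule is also PO. By Remark \ref{rem:right} and Theorem \ref{thm:main}, if it is also RM then it is the Nash-optimal rule. This recovers their characterization.
\end{remark}

\section{Envy-free Rules}\label{sec:ef}
In this section every cake is an interval $[0,c]$, an enlargement increases $c$, and rules need not be ESV. Following \citet{SS}, a rule is:
\begin{itemize}
\item \emph{upwards RM} if for every selected division and every enlargement of the cake, some division selected for the enlarged problem is weakly better for all agents;
\item \emph{upwards PM} if for every selected division and every addition of agents, some division selected for the new problem is weakly worse for all the old agents.
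\end{itemize}

\begin{theorem}\label{thm:ef}
A rule that is PO, EF, upwards RM and upwards PM selects only Nash-optimal divisions.
\end{theorem}

Fix such a rule. Consider a problem $(N,C)$ and a selected division, with utilities $w_i$ in Nash units. Its \emph{deficit} is $\sum_{i\in N}(1-w_i)^+$. We first show that a deficit is never larger than $1$, and then use this bound in a larger problem to show that it is $0$.

Both proofs begin by appending cake that is worthless to $N$ and then adding agents. By upwards RM and PO, the first operation preserves the utilities $w_i$ at some selected division. So by upwards PM, the extended problem has a selected division $X$ with
\begin{equation}\label{eq:ext}
v_i(X_i)\le w_i\qquad(i\in N).
\end{equation}
We call the new agents \emph{outsiders}. Given $\eta\in(0,1)$, put $\beta=1+\eta$ and $\theta=1-\eta$. The new cake contains an interval $E$, and every outsider values $C\cup E$ by the measure $Q$ that equals $\beta P$ on $C$ and length on $E$. We regard $Q$ as zero elsewhere. Afterwards we append a \emph{test interval} $G$, which the agents of $N$ value at $\theta$ per unit of length, and which one outsider $j$ values by length. Other outsiders may value $G$ too.

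\begin{lemma}\label{lem:test}
Let $Y$ be a PO division of a problem of this form. If $P(Y_i\cap C)<1$ for all $i\in N$ and $Q(Y_j)>0$, then $N$ holds a part of $G$ of length zero.
\end{lemma}
\begin{proof}
Suppose $i\in N$ holds a positive length of $G$. Draw an arrow from $k\in N$ to an agent $b$ if $P(X_k^*\cap Y_b)>0$. Let $S$ consist of $i$ and all agents reachable from $i$. If $S\subseteq N$, then $S$ holds a part of $C$ of price at least $|S|$, contrary to the hypothesis. So there is a simple path from $i$ to an outsider.

For a small $f>0$, let each agent $k\in N$ on the path take from her successor a part of $X_k^*$ of price $f$. Let $i$ give a length $f/\theta$ of $G$ to $j$. If the outsider at the end of the path is not $j$, let $j$ give her $Q$-measure $\beta f$. Nobody loses, and $j$ gains $f/\theta-\beta f>0$. This contradicts PO.
\end{proof}

\begin{lemma}\label{lem:deficit}
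In every problem, every selected division has deficit at most $1$.
\end{lemma}
\begin{proof}
Add a set $J$ of $H$ outsiders and an interval $E$ of length $H$, where $H$ is so large that $(H+\beta n)/(H-1)<\beta$. Take $X$ as in \eqref{eq:ext}. Some outsider has utility less than $\beta$ and envies nobody, so $P(X_i\cap C)<1$ for all $i\in N$. Hence the price $\alpha$ of the part of $C$ held by $J$ is positive. By Lemma \ref{lem:absorb} and \eqref{eq:ext}, $\alpha$ is at least the deficit. The outsiders are identical, so by EF each has utility $1+\beta\alpha/H>1$.

Append a test interval $G$ of length $1$, valued by just one outsider $j$. Let $Y$ be a selected division that is weakly better than $X$ for everyone. Some agent of $J\setminus\{j\}$ has utility less than $\beta$, so again $P(Y_i\cap C)<1$ for $i\in N$. The utility of $j$ exceeds $1$, so $Q(Y_j)>0$. By Lemma \ref{lem:test} and PO, $j$ holds all of $G$.

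Since no $i\in N$ envies $j$, we get $P(Y_i\cap C)\ge v_i(Y_i)\ge\theta$. Comparing the total utility of $J$ in $X$ and in $Y$ gives
\[
H+\beta\alpha\le H+1+\beta n(1-\theta).
\]
So the deficit is at most $1+n\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ef}]
Fix a small $\eta>0$ and put $s=1/(1+3\eta)$. Choose integers $H$ and $r$, and then $m$, so large that
\[
\frac1H\le\frac{\eta^2}{2},\qquad \frac{\beta n+1}{r}\le\eta,\qquad \gamma:=\frac{\beta n+H+2}{m-1}\le\frac{\eta^2}{2}.
\]
Add a group $J_0$ of $H$ outsiders and an interval $E$ of length $H$. For $d=1,\dots,r$, add a group $J_d$ of $m$ outsiders and an interval $E_d$ of length $m$. Only the members of $J_d$ value $E_d$, and they value it by length. Take $X$ as in \eqref{eq:ext}.

\medskip\noindent\textbf{Step 1: some group holds little of $C\cup E$.}
Let $\lambda=(\beta n+H+rm)/(n+H+rm)\in(1,\beta)$. Consider the following division of the extended problem. Each $i\in N$ gets a part of $X_i^*$ of $Q$-measure $\lambda$. Each outsider gets a unit length of the interval added with her group, and a part of $C$ of $Q$-measure $\lambda-1$. This division is Nash-optimal by Theorem \ref{thm:known}(b), with the price measure that equals $Q/\lambda$ on $C\cup E$ and length divided by $\lambda$ on each $E_d$.

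So the members of $J_0$ have Nash utility $\lambda>1$ in the extended problem. By EF, they have equal utilities in $X$. By Lemma \ref{lem:deficit}, applied to the extended problem, each of them has at least $1-1/H$. Hence $J_1,\dots,J_r$ together hold $Q$-measure at most $\beta n+1$, and some group $J_d$ holds $Q$-measure at most $\eta$.

Some member of $J_d$ has utility at most $1+\gamma<\beta$ in $X$. By EF, $P(X_i\cap C)<1$ for all $i\in N$. By Lemma \ref{lem:absorb} and \eqref{eq:ext}, the price $\alpha$ of the part of $C$ held by the outsiders is at least the deficit of the original division.

\medskip\noindent\textbf{Step 2: one agent gets almost all of the test interval.}
Pick $j\in J_0$ and $k\in J_d$. Append a test interval $G$ of length $s$, with the following values per unit of length.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $j$ & $J_d\setminus\{k\}$ & $k$ & all others\\ \hline
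$\theta$ & $1$ & $1+\eta$ & $1+2\eta$ & $0$\\ \hline
\end{tabular}
\end{center}
Let $Y$ be a selected division that is weakly better than $X$ for everyone. The $m-1$ agents of $J_d\setminus\{k\}$ are identical, and they value the whole cake at no more than $m+\beta n+H+1$. So one of them has utility at most $1+\gamma$, and by EF
\begin{equation}\label{eq:envy}
Q(Y_b)+(1+\eta)|Y_b\cap G|\le1+\gamma\qquad\text{for every agent }b.
\end{equation}
In particular, $P(Y_i\cap C)<1$ for $i\in N$. The utility of $j$ is at least $1-1/H>s$, so $Q(Y_j)>0$. By Lemma \ref{lem:test}, $N$ holds no positive length of $G$.

Let $y=|Y_j\cap G|$. Subtracting $Q(Y_j)+y\ge1-1/H$ from \eqref{eq:envy} gives $\eta y\le\gamma+1/H$, so $y\le\eta$.

In $X$, the group $J_d$ holds $E_d$ and its members have equal utilities. So the utility of $k$ is at least $1$ in $X$, and hence also in $Y$. Since $(1+2\eta)s<1$, agent $k$ holds in $Y$ a slice of positive value outside $G$. All members of $J_d$ value that slice equally, while $k$ values $G$ more than the others do. By PO, the other members hold no positive length of $G$. Thus $k$ holds a length $s-y\ge s-\eta$ of $G$.

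\medskip\noindent\textbf{Step 3: counting.}
No $i\in N$ envies $k$, so $P(Y_i\cap C)\ge v_i(Y_i)\ge\theta(s-\eta)$. Consider the total utility of the outsiders who are not in $J_d$. By Step 1, in $X$ it is at least
\[
H+(r-1)m+\beta\alpha-\eta .
\]
In $Y$ it is at most
\[
H+(r-1)m+\beta n\big(1-\theta(s-\eta)\big)+\eta .
\]
Since $Y$ is weakly better than $X$, we get $\alpha\le n(1-\theta(s-\eta))+2\eta$. This bound tends to $0$ with $\eta$. So the deficit is $0$, and the original division is Nash-optimal.
\end{proof}

\section{Independence of the Axioms}\label{sec:indep}
Three of the four axioms in Theorem \ref{thm:main} are shown to be necessary by known rules. The \emph{exact division} rule gives each agent a piece that all agents value at $1/n$ of the cake; such divisions exist by \citet{DS}. It satisfies all the axioms except PO. By \citet[Section 6]{SS}, the \emph{absolute-leximin} rule satisfies all except PROP, and the \emph{relative-leximin} rule satisfies all except RM. The next rule satisfies all except PM.

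\begin{example}
Call a point \emph{contested} if at least two agents have positive density there, with respect to the sum of all valuations. Give each uncontested point to the agent who values it, if there is one. Divide the contested set Nash-optimally among the agents who value it positively. We call this the \emph{contested-Nash} rule.

The rule is ESV, PO and EF, because it has these properties on the contested set and each uncontested slice goes to the only agent who wants it. An enlargement does not change which old points are contested. So RM follows from Lemma \ref{lem:local}(b), applied to the Nash-optimal rule with the valuations restricted to the contested set. Now consider the following cake.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline Alice & 1 & 1\\ \hline Bob & 0 & 1\\ \hline
\end{tabular}
\end{center}
The Nash utilities are $(1,1)$, whereas the contested-Nash rule gives $(3/2,1/2)$. By Theorem \ref{thm:main}, the rule is not PM.
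\end{example}

The same difference appears if we add agents who value only slices of their own. So for every fixed $n\ge2$, the axioms PO, EF and RM do not determine the Nash-optimal rule. The contested-Nash rule is trivially PM if there are never more than two agents, so our theorems also need larger populations to be available.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Rule} & ESV & PO & PROP & RM & PM\\ \hline
exact division & Yes & No & Yes & Yes & Yes\\ \hline
absolute-leximin & Yes & Yes & No & Yes & Yes\\ \hline
relative-leximin & Yes & Yes & Yes & No & Yes\\ \hline
contested-Nash & Yes & Yes & Yes & Yes & No\\ \hline
Nash-optimal & Yes & Yes & Yes & Yes & Yes\\ \hline
\end{tabular}
\caption{None of the four axioms of Theorem \ref{thm:main} can be dropped.}\label{tab:summary}
\end{table}

\section{Conclusion and Future Work}
A divider who wants an efficient and proportional rule, under which all agents share the effects of changes in the cake and in the population, must maximize the Nash product. Table \ref{tab:summary} shows what becomes possible when one requirement is given up. We leave three questions open.
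\begin{itemize}
\item Theorem \ref{thm:main} lets the cake grow anywhere, and Theorem \ref{thm:ef} assumes envy-freeness. Does proportionality suffice if the cake may grow only on the right and the rule may depend on the location of the pieces?
\item Our proofs add many agents. To determine the rule on problems with $n$ agents, is it enough to impose the axioms on populations whose size is bounded in terms of $n$?
\item Which rules are PO, RM and PM, with no fairness requirement? Lemmas \ref{lem:ring} and \ref{lem:chain} do not use proportionality, and may be a starting point.
\end{itemize}

\end{document}
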